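# The centres of the classical super Yangians over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the centre of the Yangian of $\mathfrak{gl}_{m|n}$ over every commutative ring. We also determine the centres of the queer Yangian and of the extended orthosymplectic and periplectic Yangians over every commutative ring containing $1/2$.

## 1. Known results and what is new

In characteristic zero, the centres of these Yangians were studied in [MNO, N1, G, N2, AMR, N4]. Over a field of characteristic $p>0$, the centre is known to be a polynomial algebra, generated by a Harish-Chandra centre and a $p$-centre, for:

- $Y(\mathfrak{gl}_n)$ and its shifted versions (Brundan–Topley [BT]);
- $Y(\mathfrak{gl}_{m|n})$ (Chang–Hu [CH1], with a characteristic $2$ variant in [CH3]);
- $Y(\mathfrak q_1)$ with $p>2$ (Chang–Hou [CHo]).

Chang–Hu [CH2] obtained the corresponding description for orthogonal Yangians. See also [CHH] for integral forms and restricted Yangians of classical Lie algebras. Over $\mathbb Z/p^k$, centres have been computed for rings of differential operators [SV], and for generalized Weyl algebras and $U(\mathfrak{sl}_2)$ [MT].

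Theorem 2 below extends the description of the centre in [CH1] in two directions, both of which are new to my knowledge.

1. **It covers all four classical series** $\mathfrak{gl},\mathfrak{osp},\mathfrak p,\mathfrak q$. Over a field of odd characteristic, this settles $Y(\mathfrak q_n)$ for every $n$, as well as the orthosymplectic and periplectic cases.
2. **It allows arbitrary commutative rings of coefficients.** This is new even for $Y(\mathfrak{gl}_n)$.

The main new constructions are $p$-central elements of $Y(\mathfrak q_n)$ (§6) and integral central series in types $\mathfrak p$ and $\mathfrak q$ (§7). Outside type $\mathfrak{gl}$, characteristic $2$ is not treated.

## 2. The main theorem

Tensor products and brackets follow the sign rule, and $\mathcal Z$ denotes the supercentre. Put $\Lambda=\mathbb Z$ in type $\mathfrak{gl}$ and $\Lambda=\mathbb Z[1/2]$ otherwise.

### The algebras

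Let $V$ be a free $\Lambda$-supermodule with basis vectors $e_i$ of parity $|i|$, and let $P$ be the superflip of $V\otimes V$. In type $\mathfrak{gl}_{m|n}$, take $V=\Lambda^{m|n}$. The other types come with an involution $\theta$ of $\mathfrak{gl}(V)$ and constants $\epsilon,\kappa$.

- **Type $\mathfrak{osp}_{M|2n}$, $M+2n\ge3$.** Here $V=\Lambda^{M|2n}$ has its split form $\langle e_i,e_j\rangle=\pm\delta_{i'j}$, and $\theta$ is minus the superadjoint. Put $\epsilon=1$ and $\kappa=M/2-n-1$.
- **Type $\mathfrak p_n$, $n\ge2$.** The indices are $\pm1,\dots,\pm n$, the negative ones are odd, and $i'=-i$. Put $\theta E_{ij}=-(-1)^{|i||j|+|j|}E_{-j,-i}$, $\epsilon=-1$ and $\kappa=0$.
- **Type $\mathfrak q_n$, $n\ge1$.** The indices are the same. Put $\theta E_{ij}=E_{-i,-j}$, $\epsilon=-1$ and $\kappa=0$.

In each case $(\theta\otimes\theta)P=\epsilon P$. Put $P^\theta=(1\otimes\theta)P$ and
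$$R(u,v)=1-\frac{P}{u-v}-\frac{P^\theta}{u-\epsilon v-\kappa},$$
omitting the last term in type $\mathfrak{gl}$. These matrices satisfy the Yang–Baxter equation [AACFR, N2, N4]. Rational functions are expanded in $u^{-1}$.

Let $t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$ have parity $|i|+|j|$, and define $T(u)$ by $T(u)e_j=\sum_i e_i\otimes t_{ij}(u)$. Let $Y$ be the $\Lambda$-superalgebra generated by the $t_{ij}^{(r)}$ subject to
$$R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v).\tag{1}$$
In type $\mathfrak q$ we also impose the usual relation $(\theta\otimes1)T(u)=T(-u)$.

In type $\mathfrak{gl}$, relation (1) reads
$$(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{|i||j|+|i||k|+|j||k|}\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr).\tag{2}$$
In this type we also impose
$$t_{ij}(u)\,t_{ij}\bigl(u+(-1)^{|i|}\bigr)=0\qquad(|i|\ne|j|).\tag{3}$$
Twice (3) is a specialization of (2), so (3) is redundant when $2$ is invertible.

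In types $\mathfrak{osp}$ and $\mathfrak p$, we have $P^\theta=\sum\pm E_{ij}\otimes E_{i'j'}$. Hence **(2) still holds whenever $k\neq i'$ and $l\ne j'$**.

For a commutative $\Lambda$-algebra $K$, put $Y_K=Y\otimes_\Lambda K$. Then $Y_{\mathbb C}$ is $Y(\mathfrak{gl}_{m|n})$, $X(\mathfrak{osp}_{M|2n})$, $X(\mathfrak p_n)$ or $Y(\mathfrak q_n)$. The coproduct is $\Delta t_{ij}(u)=\sum_k t_{ik}(u)\otimes t_{kj}(u)$.

In types $\mathfrak{osp}$ and $\mathfrak p$, the operator $P^\theta$ has rank one, and its nonzero entries are units. Multiplying (1) by $u-\epsilon v-\kappa$ and setting this factor to zero gives, over $\Lambda$, the standard relation
$$T^*(u)\,T(\epsilon u-\kappa)=Z(u)\cdot 1,\qquad T^*=-(\theta\otimes1)T.\tag{4}$$
The coefficients $Z^{(r)}$ of $Z(u)$ are central in $Y_{\mathbb Q}$ ([AACFR], [N4, §8]).

### The filtration

A word $t_{i_1j_1}^{(r_1)}\cdots t_{i_\ell j_\ell}^{(r_\ell)}$ has *weight* $d=\sum r_a$ and *degree* $(d,d-\ell)$. Order degrees lexicographically; this is a well-ordering. Let $F_\delta$ be the span of the words of degree at most $\delta$. The *symbol* of an element is its leading term in $\operatorname{gr}Y$.

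Let $L_r=\operatorname{gr}_{(r,r-1)}Y$, which is spanned by the images $\bar t_{ij}^{(r)}$ of the generators. By (1), the bracket $[t_{ij}^{(r)},t_{kl}^{(s)}]$ has weight at most $r+s-1$. Thus $\operatorname{gr}Y$ is supercommutative, and the bracket of $Y$ makes $L=\bigoplus_r L_r$ a Lie superalgebra with $[L_r,L_s]\subset L_{r+s-1}$.

Define $\mathfrak b=\bigoplus_{r\geq 1}\mathfrak b_r\subset\mathfrak{gl}(V)[x]$ by
$$\mathfrak b_r=\{Xx^{r-1}:\theta X=\epsilon^{r-1}X\},$$
with no condition on $X$ in type $\mathfrak{gl}$.

**Proposition 1.** There is a surjective Lie homomorphism $\pi:L\to\mathfrak b$. Its kernel is zero in types $\mathfrak{gl}$ and $\mathfrak q$. It has basis $\{\bar Z^{(r)}:r\geq1\}$ in type $\mathfrak{osp}$, and basis $\{\bar Z^{(r)}:r\text{ even}\}$ in type $\mathfrak p$. Ordered supermonomials in lifts of a homogeneous basis of $L$ form a basis of $Y$, and $\operatorname{gr}Y_K=S(L)\otimes K$ for every $K$.

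Let $\mathfrak z\subset L$ be the preimage of the scalar matrices. It is a direct summand of the $\Lambda$-module $L$. Fix an ordered homogeneous basis $\{y_\alpha\}$ of a complement. For example, in type $\mathfrak{gl}$ one can take the $\bar t_{ij}^{(r)}$ with $(i,j)\neq(1,1)$.

**Theorem 2.**

**(a)** There are even elements $c_\beta\in\mathcal Z(Y)$ whose symbols form a basis of $\mathfrak z$.

**(b)** For each prime $p\notin\Lambda^\times$ and each even $y_\alpha$, there is an even element $s_{p,\alpha}\in Y$ that has symbol $y_\alpha^p$ and is central modulo $p$.

**(c)** For any such choices and every commutative $\Lambda$-algebra $K$,
$$\boxed{\ \mathcal Z(Y_K)=\bigoplus_\lambda K\,c^\lambda\ \oplus\ \bigoplus_{p}\ \bigoplus_{\lambda,\ \nu\ne0}\operatorname{Ann}_K\bigl(p^{1+v_p(\nu)}\bigr)\,c^\lambda s_p^\nu\ }$$
Here $\lambda,\nu$ are finitely supported families of nonnegative integers, $c^\lambda=\prod c_\beta^{\lambda_\beta}$, $s_p^\nu=\prod s_{p,\alpha}^{\nu_\alpha}$, and $v_p(\nu)$ is the $p$-adic valuation of $\gcd_\alpha\nu_\alpha$.

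**Corollary 3.**

1. If $K$ is a field of characteristic $p$, then $\mathcal Z(Y_K)$ is the polynomial algebra on the $c_\beta$ and the $s_{p,\alpha}$. Moreover, $Y_K$ is free over its centre.
2. If $K$ is torsion-free over $\mathbb Z$, then $\mathcal Z(Y_K)=K[c_\beta]$.
3. The image of $\mathcal Z(Y/p^kY)\to\mathcal Z(Y/pY)$ is $\mathbb F_p\bigl[c_\beta,\,s_{p,\alpha}^{p^{k-1}}\bigr]$.

All of this is immediate from (c), except for freeness. Comparing symbols shows that a basis over the centre is given by the ordered supermonomials in lifts of the $y_\alpha$ with exponents less than $p$.

In type $\mathfrak{gl}$, part 1 is the description of the centre in [CH1]. For $p=2$, the algebra considered there is our $Y(\mathfrak{gl}_{m+n|0})$.

## 3. Proof of Proposition 1

We use the evaluation method of [N2, AMR].

The Yang–Baxter equation gives a representation $\rho_x:T(u)\mapsto R(u,x)$ on $V[x]$. In types $\mathfrak{osp}$ and $\mathfrak p$, add to it the one-dimensional representation $T(u)\mapsto1+(u-x)^{-1}$. In all types, call the resulting module $W[x]$.

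A word of degree $(d,e)$ acts on $W[x]$ with $x$-degree at most $e$. Taking the part of $x$-degree $r-1$ on $L_r$ therefore defines a Lie homomorphism $\bar\rho:L\to\mathfrak{gl}(W)[x]$. For $r=1$, constants are first split off by the counit $T(u)\mapsto 1$.

The $V$-component $\pi$ of $\bar\rho$ is given by
$$\bar T^{(r)}\mapsto-(P+\epsilon^{r-1}P^\theta)\,x^{r-1},$$
with $P^\theta$ omitted in type $\mathfrak{gl}$. It maps $L_r$ onto $\mathfrak b_r$, and in type $\mathfrak{gl}$ it is clearly bijective.

In the other types, (4) or the extra relation of type $\mathfrak q$ gives
$$\epsilon^r\bar T^{(r)}-(\theta\otimes1)\bar T^{(r)}=\bar Z^{(r)}\cdot1,\tag{5}$$
where $\bar Z^{(r)}=0$ in type $\mathfrak q$. Since $(\theta\otimes\theta)P=\epsilon P$, we get $\pi(\bar Z^{(r)})=0$.

By (5), the module $L_r/\Lambda\bar Z^{(r)}$ is spanned by as many elements as the rank of the $\epsilon^r$-eigenspace of $\theta$. That rank equals the rank of $\mathfrak b_r$, because both eigenspaces have rank $2n^2$ when $\epsilon=-1$. Hence $L_r/\Lambda\bar Z^{(r)}\cong\mathfrak b_r$.

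In type $\mathfrak p$ with $r$ odd, applying $\theta$ to (5) gives $2\bar Z^{(r)}=0$. In the remaining cases of types $\mathfrak{osp}$ and $\mathfrak p$, the one-dimensional representation sends $\bar Z^{(r)}$ to $2x^{r-1}$. This determines $\ker\pi$. It also shows that $L$ is free and that $\bar\rho$ is injective.

Odd generators square to zero in $\operatorname{gr}Y$. This is automatic when $1/2\in\Lambda$, and in type $\mathfrak{gl}$ it follows from the coefficient of $u^{-2r}$ in (3). By induction on the degree, $F_\delta$ is spanned by the ordered supermonomials of degree at most $\delta$.

Now take a nontrivial linear combination of ordered supermonomials, and let $e$ be the largest second component of a degree occurring in it. Let it act on $W_{\mathbb Q}[x_1]\otimes\dots\otimes W_{\mathbb Q}[x_N]$. The part of total $x$-degree $e$ is the action of a nonzero element of $U(L_{\mathbb Q})$ that does not depend on $N$.

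In characteristic zero, an enveloping algebra acts faithfully on the sum of the tensor powers of a faithful Lie module. Indeed, the annihilator is a coideal, and a nonzero coideal contains a nonzero primitive element. So our combination acts nontrivially for some $N$. This proves linear independence, and the statement for $Y_K$ follows by base change. ∎

The proof also shows that $Y\subset Y_{\mathbb Q}$ and that
$$Y_{\mathbb Q}\text{ acts faithfully on }\bigoplus_{N\geq0} W_{\mathbb Q}[x_1]\otimes\dots\otimes W_{\mathbb Q}[x_N].\tag{6}$$

## 4. Parts (a) and (b) imply (c)

The following lemma adapts an argument of [MNO, BT] to rings.

**Lemma 4.** Let $f\in S(L)\otimes K$ be $L$-invariant. Then $f$ involves no odd variables, and the coefficient of each monomial $\bar c^\lambda y^\mu$ in $f$ is killed by $\gcd_\alpha\mu_\alpha$.

*Proof.* Let $L_r'$ be the span of the $y_\alpha$ lying in $L_r$. We claim that the map
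$$L'_r\to\operatorname{Hom}(L_s,L_{r+s-1})\oplus\operatorname{Hom}(L_{s+1},L_{r+s})\tag{7}$$
given by the bracket is split injective. Since $\Lambda$ is a principal ideal domain, it suffices to prove injectivity modulo every prime $p\notin\Lambda^\times$.

Let $y$ lie in the kernel modulo $p$. In types $\mathfrak{gl},\mathfrak p,\mathfrak q$, the spaces $\mathfrak b_s$ and $\mathfrak b_{s+1}$ together span $\operatorname{End}V$ at $x=1$. So $\pi(y)$ is scalar. In type $\mathfrak{osp}$, the matrix $\pi(y)|_{x=1}$ is central in $\mathfrak{osp}_{M|2n}$. That centre is zero: for $p$ odd and $M+2n\geq3$, the roots are nonzero modulo $p$ and span the dual of the Cartan subalgebra. In all cases $y\in\mathfrak z\otimes\mathbb F_p$, so $y=0$.

Choose $s$ larger than every $r$ for which $f$ involves a variable from $L_r$. For $w$ in $L_s$ or $L_{s+1}$ we have
$$0=w\cdot f=\sum_\alpha[w,y_\alpha]\,\frac{\partial f}{\partial y_\alpha},$$
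because the $\bar c_\beta$ are central. The elements $[w,y_\alpha]$ are linear in variables that do not occur in $f$. Hence, for each $r$, the tensor $\sum_{y_\alpha\in L_r}y_\alpha\otimes\partial f/\partial y_\alpha$ is killed by (7). Split injectivity gives $\partial f/\partial y_\alpha=0$ for all $\alpha$, which is the assertion. ∎

*Proof of (c).* We first use the observation behind the Witt vector maps of [SV]. Suppose that $s$ is even and $[s,Y]\subset p^kY$ with $k\geq1$. Then
$$[s^p,y]=\sum_{i=1}^p\binom pi(\operatorname{ad}s)^i(y)\,s^{p-i}\in p^{k+1}Y.$$
Hence $s_p^\nu$ is central modulo $p^{1+v_p(\nu)}$, and every summand in (c) is central.

Next, for $\mu\neq0$ the Chinese remainder theorem gives
$$\operatorname{Ann}_K(\gcd\mu)=\bigoplus_{p\mid\gcd\mu}\operatorname{Ann}_K\bigl(p^{v_p(\mu)}\bigr).\tag{8}$$
The symbol of $c^\lambda s_p^\nu$ is $\bar c^\lambda y^{p\nu}$. Applying (8) to the terms of highest degree shows that the sum in (c) is direct.

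Finally, the symbol of a central element is $L$-invariant. By Lemma 4 and (8), it is also the symbol of an element of the right side of (c). Subtract that element and use induction on the degree. ∎

## 5. Part (b) in types $\mathfrak{gl}$, $\mathfrak{osp}$ and $\mathfrak p$

### A commutator identity

Fix a power series $a(u)$ in $u^{-1}$ over any ring. Call a triple $(b,c,d)$ of such series *admissible* if
$$(u-v)[a(u),d(v)]=c(u)b(v)-c(v)b(u),$$
where the bracket is the ordinary commutator.

**Lemma 5.** Suppose that $(b,c,d)$, $(a,c,c)$, $(b,a,b)$ and $(a,a,a)$ are admissible. For $N\geq1$ put
$$\begin{aligned}A_N&=a(u)a(u-1)\cdots a(u-N+1),\\ B_N&=a(u-N+1)\cdots a(u-1)\,b(u),\\ C_N&=c(u)\,a(u-1)\cdots a(u-N+1).\end{aligned}$$
Then
$$(u-v)[A_N,d(v)]=N\bigl(C_Nb(v)-c(v)B_N\bigr).\tag{9}$$

*Proof.* The triple $(a,a,a)$ gives $(u-v-1)[a(u),a(v)]=0$, so $[a(u),a(v)]=0$. Setting $v=u-1$ for the two middle triples gives
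$$b(u-1)a(u)=a(u-1)b(u),\qquad a(u)c(u-1)=c(u)a(u-1).\tag{10}$$
Write $a',b',c'$ for the values at $u-N$. By (10), $A_Nc'=C_{N+1}=C_Na'$.

Admissibility of $(b,a,b)$ shows that $[a(u),b(v)]$ is symmetric in $u$ and $v$. So if $\eta$ is a central variable with $\eta^2=0$, the values of $a+\eta b$ commute with each other. Write the product $\prod_{k=0}^{N-1}(a+\eta b)(u-k)$ with $k$ decreasing from left to right. By (10), its $\eta$-coefficient is $NB_N$. Multiplying on the right by $a'+\eta b'$ gives
$$NB_Na'+A_Nb'=(N+1)B_{N+1}.\tag{11}$$

We now use induction on $N$, the case $N=1$ being the hypothesis. Put $X=u-v$. Admissibility of $(b,a,b)$ and the inductive hypothesis for $(a,c,c)$ give, respectively,
$$\begin{aligned}(X-N)\,b(v)a'&=(X-N-1)\,a'b(v)+a(v)b',\\ X\,A_Nc(v)&=(X-N)\,c(v)A_N+NC_Na(v).\end{aligned}$$
Using these two identities,
$$\begin{aligned}X(X-N)[A_Na',d(v)]&=N(X-N)\bigl(C_Nb(v)-c(v)B_N\bigr)a'+XA_N\bigl(c'b(v)-c(v)b'\bigr)\\&=(X-N)\Bigl((N+1)C_{N+1}b(v)-c(v)\bigl(NB_Na'+A_Nb'\bigr)\Bigr).\end{aligned}$$
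Apply (11) and cancel the non-zero-divisor $X-N$. ∎

### Lifting $p$-th powers

Work over $\mathbb F_p$. Call an even element $y\in L_r\otimes\mathbb F_p$ *liftable* if $y^p$ is the image in $\operatorname{gr}Y_{\mathbb F_p}$ of an even central element of $F_{(pr,pr-p)}$. The liftable elements form a subspace. Part (b) follows once every even element is liftable, since the lower terms can be lifted arbitrarily to $Y$.

We will use the following criterion.

> $(\star)$ Let $t_{ij}$ be even, and let $\sum_d s^{(d)}u^{-d}$ be an even central series. Suppose that each $s^{(d)}$ agrees, modulo weight less than $d$, with the coefficient of $u^{-d}$ in $t_{ij}(u)^p$. Then every $\bar t_{ij}^{(r)}$ is liftable.

Indeed, the $t_{ij}^{(r)}$ commute modulo lower weight, so $s^{(rp)}\equiv(t_{ij}^{(r)})^p$ modulo weight less than $rp$.

For $|i|=|j|$ put, as in [BT],
$$s_{ij}(u)=t_{ij}(u)t_{ij}(u-1)\cdots t_{ij}(u-p+1).$$

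**Type $\mathfrak{gl}$.** By (2), Lemma 5 applies to $(a,b,c,d)=(t_{ij},t_{il},t_{kj},t_{kl})$, after replacing $u$ by $-u$ if $i$ is odd. With $N=p$, it shows that $s_{ij}(u)$ commutes with $t_{kl}(v)$. Now $(\star)$ proves (b).

**Types $\mathfrak{osp}$ and $\mathfrak p$.** Fix $i$ with $i\ne i'$. The same argument shows that $s_{ii}(u)$ commutes with $t_{kl}(v)$ whenever $k,l\neq i'$. It also commutes with $Z(v)$.

Consider the Lie subalgebra of $L\otimes\mathbb F_p$ spanned by those symbols of elements of the centralizer of $s_{ii}(u)$ that lie in $L\otimes\mathbb F_p$. By (5), $\bar t_{kl}^{(r)}\equiv\pm\bar t_{l'k'}^{(r)}$ modulo $\bar Z^{(r)}$. So this subalgebra contains every generator except possibly $\bar t_{ii'}^{(r)}$ and $\bar t_{i'i}^{(r)}$.

Since $V$ has rank at least $3$, there is an index $k\notin\{i,i'\}$. By (2),
$$[\bar t_{ik}^{(r)},\bar t_{ki'}^{(1)}]=\pm\bar t_{ii'}^{(r)},\qquad[\bar t_{i'k}^{(r)},\bar t_{ki}^{(1)}]=\pm\bar t_{i'i}^{(r)}.$$
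Thus the subalgebra is all of $L\otimes\mathbb F_p$. By induction on the degree, the centralizer is all of $Y_{\mathbb F_p}$. Hence $\bar t_{ii}^{(r)}$ is liftable by $(\star)$. The element $\bar Z^{(r)}$ is liftable too, using $(Z^{(r)})^p$.

An even isometry $g$ of $V\otimes\mathbb F_p$ gives a filtered automorphism $T(u)\mapsto g^{-1}T(u)g$, which induces conjugation by $g$ on $\mathfrak b_r$. The even part of $\mathfrak b_r$ is the adjoint module $\mathfrak{so}_M\oplus\mathfrak{sp}_{2n}$ or $\mathfrak{gl}_n$. The images of the liftable elements form a conjugation-stable subspace of it that contains the diagonal matrices.

The unipotent element attached to a root $\gamma$ sends a diagonal matrix $h$ to $h-\gamma(h)e_\gamma$. Since $p$ is odd, $\gamma(h)\ne0$ for some $h$. So the subspace contains every root vector as well, and (b) follows. ∎

## 6. Part (b) in type $\mathfrak q$

Here relation (2) is not available. Instead we let a fused product of $p$ copies of $T$ act on a Tate cohomology group of the symmetric group $S_p$. The use of Tate cohomology to produce central elements is in the spirit of Lonergan [L].

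Work over $\mathbb F_p$ with $p$ odd, and put $\mathcal O=\mathbb F_p[[u^{-1}]]$. Let $J=\sum_i(-1)^{|i|}E_{i,-i}$, so that $P^\theta=-PJ_1J_2$. Then (1) becomes
$$\check R(u,v)T_1(u)T_2(v)=T_1(v)T_2(u)\check R(u,v),\qquad\check R(u,v)=P-\frac1{u-v}+\frac{J_1J_2}{u+v}.\tag{12}$$

Let $\mathcal C$ be the Clifford algebra over $\mathcal O$ on anticommuting generators $J_1,\dots,J_p$ with $J_j^2=-1$. The Sergeev algebra $\mathcal C\rtimes S_p$ acts on $V^{\otimes p}\otimes\mathcal O$. Write $P_j$ for the transposition $(j,j+1)$, and $\check R_j$ for $\check R$ in positions $j,j+1$. The action is faithful when $n\geq p$, so the Yang–Baxter equation holds in the abstract Sergeev algebra.

### Step 1: spectral parameters

Put
$$a_j=(1-ju^{-1})^{1/2}\in1+u^{-1}\mathcal O\quad(0\le j\le p),\qquad u_j=u\,a_{j-1}a_j\quad(1\le j\le p).$$
Then $u_j=u-j+\tfrac12+O(u^{-1})$, so $(u_i\pm u_j)^{-1}\in\mathcal O$ for $i\ne j$. Since $a_{j-1}^2-a_{j+1}^2=2/u$, we have
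$$\frac1{u_j-u_{j+1}}=\frac{a_{j-1}+a_{j+1}}{2a_j},\qquad\frac1{u_j+u_{j+1}}=\frac{a_{j-1}-a_{j+1}}{2a_j}.$$
The squares of these two quantities add up to $1$, because $a_{j-1}^2+a_{j+1}^2=2a_j^2$. Hence
$$g_j=\frac1{u_j-u_{j+1}}-\frac{J_jJ_{j+1}}{u_j+u_{j+1}}$$
has inverse $P_jg_jP_j$, and $\sigma_j=P_jg_j$ is an involution. Moreover,
$$\check R_j(u_j,u_{j+1})=P_j(1-\sigma_j),\qquad\check R_j(u_{j+1},u_j)=(1+\sigma_j)P_j.\tag{13}$$

**Lemma 6.** There is an even element $\gamma\in1+u^{-1}\mathcal C$ with $\sigma_j=\gamma P_j\gamma^{-1}$ for all $j$.

*Proof.* Give $\bigoplus_j\mathcal OJ_j$ the symmetric form for which the $J_j$ are orthonormal. Put
$$r_j=J_j-J_{j+1},\qquad r_j'=r_jg_j=\frac{a_{j-1}J_j-a_{j+1}J_{j+1}}{a_j}.$$
Then $r_j'\equiv r_j$ modulo $u^{-1}$. Both families have the Cartan matrix of type $A_{p-1}$ as Gram matrix.

By Hensel's lemma there is a vector $J_1'\equiv J_1$ with $(J_1',J_1')=1$ and $(J_1',r_j')=\delta_{1j}$. Indeed, modulo $u^{-1}$ the Jacobian of these equations has the independent rows $2J_1,r_1,\dots,r_{p-1}$.

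Put $J_{j+1}'=J_j'-r_j'$. Comparing Gram matrices shows that the $J_j'$ are orthonormal, and $J_j'\equiv J_j$. For $I\subset\{1,\dots,p\}$, let $J_I$ and $J_I'$ be the ordered products, and use Pauli's averaging:
$$\gamma=2^{-p}\sum_IJ_I'J_I^{-1}.$$
This element is even and congruent to $1$, and it satisfies $J_j'\gamma=\gamma J_j$. Hence $\gamma r_j\gamma^{-1}=r_j'$.

As in Sergeev's factorization [S], the element $P_jr_j^{-1}$ anticommutes with every $J_i$. It therefore commutes with $\gamma$, and
$$\gamma P_j\gamma^{-1}=P_jr_j^{-1}\,\gamma r_j\gamma^{-1}=P_jr_j^{-1}r_j'=\sigma_j.\qquad∎$$

### Step 2: the Tate quotient

Let $\mathrm{Nm}=\sum_{w\in S_p}w$, and put
$$\Gamma=(V^{\otimes p})^{S_p},\qquad\Gamma'=\mathrm{Nm}\,V^{\otimes p}.$$
The quotient $\Gamma/\Gamma'$ has basis $e_1^{\otimes p},\dots,e_n^{\otimes p}$. To see this, decompose $V^{\otimes p}$ according to the orbits of basis tensors.

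- A nonconstant tensor has a stabilizer of order prime to $p$, so in the span of its orbit every invariant is a norm.
- For $i<0$, the tensor $e_i^{\otimes p}$ spans the sign representation, which has no invariants.
- For $i>0$, the tensor $e_i^{\otimes p}$ is invariant and has norm zero.

**Lemma 7.** The operator
$$\mathcal T=\gamma^{-1}T_1(u_1)\cdots T_p(u_p)\,\gamma$$
preserves both $\Gamma\otimes Y_{\mathbb F_p}[[u^{-1}]]$ and $\Gamma'\otimes Y_{\mathbb F_p}[[u^{-1}]]$.

*Proof.* By (12) and (13), the product $T_1(u_1)\cdots T_p(u_p)$ preserves the kernel of each $1-\sigma_j$. Together with Lemma 6, this gives the first assertion.

Sort the sequence $(u_p,\dots,u_1)$ into $(u_1,\dots,u_p)$ along a reduced word for the longest permutation $w_0$. Let $\Phi\in\mathcal C\rtimes S_p$ be the corresponding product of factors $\check R_j$. By (12),
$$\Phi\,T_1(u_p)\cdots T_p(u_1)=T_1(u_1)\cdots T_p(u_p)\,\Phi.$$
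So $\mathcal T$ preserves the image of $\gamma^{-1}\Phi$.

By the Yang–Baxter equation, $\Phi$ does not depend on the reduced word. For any $j$, we may therefore take its leftmost factor to be $\check R_j(u_{j+1},u_j)$. Then (13) gives $\sigma_j\Phi=\Phi$. Thus $\gamma^{-1}\Phi$ is invariant under left multiplication by $S_p$, so it equals $\mathrm{Nm}\cdot\chi$ for some $\chi\in\mathcal C$.

The coefficient of $w_0$ in $\Phi$ is $1$, since $w_0$ arises only by choosing the transposition in every factor. Hence $\chi=w_0^{-1}\gamma^{-1}w_0$ is invertible. The image of $\gamma^{-1}\Phi$ is therefore the image of $\mathrm{Nm}$. ∎

Let $S(u)=(s_{ij}(u))_{1\le i,j\le n}$ be the matrix that $\mathcal T$ induces on the quotient. Explicitly,
$$s_{ij}(u)=\text{the coefficient of }e_i^{\otimes p}\text{ in }\mathcal T e_j^{\otimes p}.$$
These series are even.

### Step 3: centrality

Applying the representation $\rho_v$ to $\mathcal T$ gives the operator
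$$\mathcal R=\gamma^{-1}R_{1,p+1}(u_1,v)\cdots R_{p,p+1}(u_p,v)\,\gamma$$
on $V^{\otimes p}\otimes V$. By Lemma 7, it induces $\rho_v(S(u))$ on $(\Gamma/\Gamma')\otimes V$. We claim that
$$\rho_v(S(u))=1.\tag{14}$$

For $i>0$, say that $e_i$ and $e_{-i}$ have *colour* $i$. The operator $\mathcal R$ preserves the multiset of colours of a basis tensor. Hence $\rho_v(s_{ij}(u))=0$ for $i\ne j$.

Let $l>0$ with $l\neq j$. Apply $\mathcal R$ to $e_j^{\otimes p}\otimes e_{\pm l}$ and expand the product of $R$-matrices. Every term other than the identity moves the colour $l$ into one of the first $p$ positions, where it then stays. The factors $\gamma^{\pm1}$ do not move colours. So only the identity term contributes to $e_j^{\otimes p}\otimes V$, and $\rho_v(s_{jj}(u))$ fixes $e_{\pm l}$.

The matrix $X=E_{jl}+E_{-j,-l}$ commutes with $J$, so its Lie action on $V^{\otimes(p+1)}$ commutes with $\mathcal R$. It acts as zero on $\Gamma/\Gamma'$, because $X\cdot e_i^{\otimes p}$ contains no constant tensor. Thus $\rho_v(s_{jj}(u))$ commutes with $X$, and so it also fixes $e_{\pm j}=Xe_{\pm l}$.

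This proves (14) for $n\geq2$. The action of $\mathcal R$ on tensors of colour $1$ does not depend on $n$, so (14) holds for $n=1$ as well.

Using (1) $p$ times gives
$$\mathcal R\,\mathcal T\,T_{p+1}(v)=T_{p+1}(v)\,\mathcal T\,\mathcal R.$$
All three operators descend to the quotient $\Gamma/\Gamma'$ in the first $p$ factors. By (14), the identity becomes $S(u)T(v)=T(v)S(u)$, with $S(u)$ and $T(v)$ acting on different tensor factors. So every $s_{ij}(u)$ is central.

Finally, $\gamma$ and $u/u_j$ are congruent to $1$ modulo $u^{-1}$, so $s_{ij}(u)$ satisfies $(\star)$. The $\bar t_{ij}^{(r)}$ with $i,j>0$ span the even part of $L$. This proves (b). ∎

## 7. Part (a)

Since $Y\subset Y_{\mathbb Q}$, centrality can be checked over $\mathbb Q$. The task is to find central elements that lie in $Y$ and whose symbols span $\mathfrak z$ over $\Lambda$.

### Types $\mathfrak{osp}$ and $\mathfrak{gl}$

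In type $\mathfrak{osp}$, the algebra $\mathfrak b$ contains no nonzero scalars. We take the $Z^{(r)}$ with $r\geq1$.

In type $\mathfrak{gl}$, we take the coefficients of the quantum Berezinian, which is central [N1, G]. It equals
$$d_1(u)\cdots d_m(u-m+1)\,d_{m+1}(u-m+1)^{-1}\cdots d_{m+n}(u-m+n)^{-1},$$
where the $d_i(u)$ are the diagonal entries in the Gauss decomposition of $T(u)$. Its coefficients therefore lie in $Y$. Their symbols are $\operatorname{str}\bar T^{(r)}$, and $\pi(\operatorname{str}\bar T^{(r)})=-x^{r-1}$.

### Type $\mathfrak p$

The $t_{ij}(u)$ with $i,j>0$ satisfy the relations (2) of $Y(\mathfrak{gl}_n)$. Put
$$D(u)=\sum_{w\in S_n}\operatorname{sgn}(w)\,t_{w(1),1}(u)\cdots t_{w(n),n}(u-n+1),\qquad B(u)=D(u)D(n-1-u).$$
In $Y(\mathfrak{gl}_n)$, the quantum determinant $D(u)$ is central and grouplike [MNO]. On a highest vector of weight $(\lambda_i(u))$ it acts by $\prod_i\lambda_i(u-i+1)$.

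**Lemma 8.** The series $B(u)$ is central in $Y$.

*Proof.* For $i,j>0$ we have
$$\rho_x(t_{ij}(u))=\delta_{ij}-\frac{E_{ji}}{u-x}+\frac{E_{-i,-j}}{u+x}.$$
So $D(u)$ acts on the even and odd parts $V_0,V_1$ of $V$ by the scalars
$$f_0(u,x)=1-\frac1{u-n+1-x},\qquad f_1(u,x)=1+\frac1{u+x}.$$
The substitution $u\mapsto n-1-u$ interchanges $f_0$ and $f_1$.

Consider $\rho_{x_1}\otimes\dots\otimes\rho_{x_N}$ over $\mathbb Q(x_1,\dots,x_N)$. Order the subspaces $V_{\eta_1}\otimes\dots\otimes V_{\eta_N}$ lexicographically in $\eta\in\{0,1\}^N$.

Let $i,j>0$, and take a term $t_{ik_1}\otimes\dots\otimes t_{k_{N-1}j}$ of the iterated coproduct that contains a negative index. Its first odd factor has a positive row index and a negative column index. That factor maps $V_0$ to $V_1$ and kills $V_1$. So the term strictly raises $\eta$.

Thus $Y(\mathfrak{gl}_n)$ acts block-triangularly, and the diagonal blocks are the tensor products of the $Y(\mathfrak{gl}_n)$-modules $V_{\eta_k}$. On the block $\eta$, the series $D(u)$ acts by the scalar $\prod_kf_{\eta_k}(u,x_k)$. These $2^N$ series are distinct, so the commuting coefficients of $D(u)$ are simultaneously diagonalizable.

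On every eigenspace, $B(u)$ acts by the same scalar $\prod_kf_0(u,x_k)f_1(u,x_k)$. So $B(u)$ acts as a scalar on the whole module. Tensoring with the one-dimensional representations of §3 only multiplies $B(u)$ by a scalar series. Centrality now follows from (6). ∎

For $r$ even, the symbol of $B^{(r)}$ is $2\sum_{i>0}\bar t_{ii}^{(r)}$, which $\pi$ sends to $-2x^{r-1}$. Nonzero scalars occur in $\mathfrak b_r$ only for $r$ even. Hence the $B^{(r)}$ and $Z^{(r)}$ with $r$ even satisfy (a).

### Type $\mathfrak q$

Write $T(u)^{-1}=(\tilde t_{ij}(u))$. We use two known results in characteristic zero, stated in our sign conventions.

**(Q1)** (Nazarov [N2, §§2–3].) The series
$$z(u)=\sum_i(-1)^{|i|}t_{i1}(u)\tilde t_{1i}(u)$$
is central, grouplike and even in $u$. For $n=1$ there is an evaluation homomorphism to $U(\mathfrak q_1)=\mathbb Q[\xi]$, where $\xi$ is odd. With $h=\xi^2$, it is given by
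$$(t_{ij}(u))\mapsto\frac1u\begin{pmatrix}u-h&-\xi\\-\xi&u+h\end{pmatrix}.\tag{15}$$

**(Q2)** (Chang–Wang [CW].) Order the indices as $1,-1,\dots,n,-n$, and let $H_1(u),\dots,H_n(u)$ be the diagonal $2\times2$ blocks in the block Gauss decomposition of $T(u)$. The assignments $T(u)\mapsto H_a(u)$ define homomorphisms $\psi_a:Y(\mathfrak q_1)\to Y(\mathfrak q_n)$ with mutually supercommuting images. The series $z(u)$ of $Y(\mathfrak q_n)$ is the product of the images under the $\psi_a$ of the series $z(u)$ of $Y(\mathfrak q_1)$.

Define $c(w)=1+\sum_{r\geq1} c^{(r)}w^{-r}$ over $Y_{\mathbb Q}$ by
$$c(w+1)=z\bigl(\sqrt{w(w+1)}\bigr)\,c(w).\tag{16}$$
The coefficient of $w^{-r-1}$ determines $rc^{(r)}$ recursively. So the solution exists, is unique, and is central. By uniqueness, it is also grouplike. The point of the next lemma is that the divisions by $r$ produce no denominators.

**Lemma 9.** Every $c^{(r)}$ lies in $Y$. For $r$ odd, its symbol is $\operatorname{str}\bar T^{(r)}$.

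*Proof.* First let $n=1$. Inverting the matrix in (15) gives
$$z(u)\mapsto\frac{u^2-h(h-1)}{u^2-h(h+1)}.$$
Since $w(w+1)-h(h\mp1)=(w\pm h)(w+1\mp h)$, it follows that $c(w)\mapsto(w-h)/(w+h)$.

Let $\mu_N:Y\to\Lambda[\xi]^{\otimes N}$ be the iterated coproduct followed by evaluation in every factor. Since $c(w)$ is grouplike, over $\mathbb Q$ we have
$$\mu_N(c(w))=\prod_{j=1}^N\frac{w-h_j}{w+h_j}.\tag{17}$$

Filter $Y$ by weight, and filter the target by giving each $h_j$ and $\xi_j$ degree one. The associated graded algebras are free supercommutative, on the $t_{11}^{(r)},t_{-1,1}^{(r)}$ and on the $h_j,\xi_j$ respectively. We claim that over any field $k$ of characteristic different from $2$, the maps $\operatorname{gr}\mu_N$ are jointly injective.

Modulo terms of degree at least two in the $\xi_j$, the map $\operatorname{gr}\mu_N$ is given by
$$u^Nt_{11}(u)\mapsto\prod_j(u-h_j),\qquad u^Nt_{-1,1}(u)\mapsto-\sum_j\xi_j\prod_{i<j}(u+h_i)\prod_{i>j}(u-h_i).$$
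The $N$ non-leading coefficients of the first polynomial are algebraically independent. The $N$ polynomials multiplying the $\xi_j$ are linearly independent over $k(h_1,\dots,h_N)$, as one sees by setting $u=-h_1,-h_2,\dots$ in turn. So this truncated substitution is injective on the subalgebra generated by the generators with $r\le N$. Given a nonzero element, apply this to its component of lowest degree in the odd generators. The claim follows.

Let $d$ be the least positive odd integer with $dc^{(r)}\in Y$. Suppose a prime $p$ divides $d$. Then $dc^{(r)}$ is nonzero modulo $p$, by minimality of $d$. But (17) has integer coefficients, so every $\mu_N$ kills $dc^{(r)}$ modulo $p$. This contradicts the claim. Hence $c^{(r)}\in Y$.

The claim and (17) also show that $c^{(r)}$ has weight at most $r$. The ordinary Berezinian is multiplicative, so the right side of (17) is also the image under $\operatorname{gr}\mu_N$ of the ordinary Berezinian of $T(w)$. By the claim, the weight $r$ part of $c^{(r)}$ is the coefficient of $w^{-r}$ in that Berezinian. Its linear term is $\operatorname{str}T^{(r)}$. This proves the lemma for $n=1$.

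For general $n$, (Q2) and the uniqueness in (16) show that $c(w)$ is the product of the images of the rank one series under the $\psi_a$. Each $H_a^{(r)}$ equals the $a$-th diagonal block of $T^{(r)}$ plus an integer combination of words of weight $r$ and length at least two. Both assertions follow. ∎

For $r$ odd, $\pi(\operatorname{str}\bar T^{(r)})=-2x^{r-1}$, and for $r$ even, $\mathfrak b_r$ contains no nonzero scalars. So the $c^{(r)}$ with $r$ odd satisfy (a). This completes the proof of Theorem 2. ∎
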